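\documentclass{amsart}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}

\title[$V$ is quasi-isometric to a point stabilizer]{Thompson's group $V$ is quasi-isometric\\ to the stabilizer of a point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a bi-Lipschitz bijection between Thompson's group $V$ and the stabilizer in $V$ of a point of the Cantor set. The construction rests on a coding of the elements from which closeness in the word metric can be read. As a corollary, the simple group $V$ is quasi-isometric to each of its finitely generated point stabilizers, and in particular to an ascending HNN extension of itself.
\end{abstract}

\maketitle

Thompson's groups $F<T<V$ act on the interval, the circle and the Cantor set respectively. They are finitely presented, and $T$ and $V$ were the first known infinite simple groups with this property (see \cite{CFP}). Their classification up to quasi-isometry has proved much harder than their algebra.

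The group $F$ is the stabilizer of a point in $T$, and it is not known whether these two groups are quasi-isometric. Burillo, Cleary, Stein and Taback prove in \cite{BCST} that $F$ is undistorted in $T$, and Kodama has recently shown in \cite{Ko} that it is a quasi-retract. This paper does not decide the question for $T$. It answers the same question for $V$, and for all the Higman--Thompson groups $V_d$: \emph{the group and its point stabilizer are quasi-isometric, and even bi-Lipschitz equivalent.}

The two groups are very different algebraically. The stabilizer has infinite index and maps onto $\Z$, and Belk, Hyde and Matucci show in \cite{BHM} that it is an ascending HNN extension. Simple groups quasi-isometric to groups which map onto $\Z$ were found by Burger and Mozes \cite{BM}, as lattices in a common locally compact group. Our map has a different origin.

An element of $V$ is determined by an element of the stabilizer together with the image of the point, as happens for $T$ in \cite{Ko}. The image is a sequence of digits, and we hide each digit in a different part of the element by means of a paradoxical decomposition. That a non-amenable group can absorb a finite factor with bounded displacement is a known phenomenon, studied in general by Whyte \cite{Wh}. The idea of applying one bijection in infinitely many coordinates at once is used by Dyubina \cite{Dy} for wreath products.

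Section 1 collects the facts about $V$ that will be needed. In section 2 we introduce the coding and describe in its terms when two elements are close. The bijection and its consequences are given in section 3.

\section{Generalities on Thompson's group $V$}

Fix $d\ge2$, let $A=\Z/d\Z$, and let $C$ be the Cantor set of infinite words $x_0x_1x_2\ldots$ over $A$. A \emph{cone} is a set $uC$, where $u$ is a finite word. A \emph{prefix replacement} is a map $uC\to u'C$ of the form $ux\mapsto u'x$. The group $V=V_d$ consists of the homeomorphisms of $C$ which are locally prefix replacements; Thompson's group is the case $d=2$. By compactness, each element is given by a finite \emph{table} of prefix replacements, whose words can be taken nonempty.

All maps act on the right, so $fg$ means $f$ followed by $g$. The distance between two elements $g,g'$ of a finitely generated group is the word length of $g^{-1}g'$. A set of pairs $(g,g')$ will be called \emph{bounded} if the elements $g^{-1}g'$ form a finite set. For pairs in a finitely generated subgroup, this says equally that their distances are bounded in the subgroup or in the ambient group.

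Subdividing a cone increases the number of cones in a partition by $d-1$. Hence two nonempty clopen sets, partitioned into numbers of cones which are congruent modulo $d-1$, admit a bijection which is locally a prefix replacement.

Let $\xi=000\ldots$, and let $S$ be its stabilizer in $V$. Put $D=C\setminus 0C$, so that
\[
C\setminus\{\xi\}=D\sqcup 0D\sqcup 0^2D\sqcup\cdots .
\]
Let $Y<S$ be the subgroup fixing $0C$ pointwise, which we regard as a group of homeomorphisms of $D$. It is the Higman--Thompson group with $d-1$ roots, and so it is finitely presented \cite{Hi}. For $d=2$ it is isomorphic to $V$.

The group $Y$ contains a free group of rank two. Indeed, take four disjoint cones $U_1,\dots,U_4$ in $D$. Map $D\setminus U_1$ injectively by prefix replacements into $U_2$, and extend this map to an element $f_1\in Y$ by the counting remark above. In the same way obtain $f_2\in Y$ taking $D\setminus U_3$ into $U_4$. The ping-pong lemma applies to $f_1$ and $f_2$.

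We recall the structure of $S$ (see \cite{BHM}). An element $s\in S$ has the form $0^nx\mapsto0^{n-\chi(s)}x$ near $\xi$, and this defines a homomorphism $\chi:S\to\Z$. Choose $t\in S$ which is $00x\mapsto0x$ on $00C$ and which maps $D\cup0D$ onto $D$. Then
\[
\chi(t)=1,\qquad t^{-1}Yt\le Y,\qquad \ker\chi=\bigcup_{n\ge0}t^nYt^{-n},
\]
because $t^nYt^{-n}$ is the subgroup fixing $0^{n+1}C$ pointwise. Thus $S$ is an ascending HNN extension of $Y$, and it is finitely presented.

The free subgroup of $Y$ enters only through the following standard fact.

\begin{lemma}\label{double}
There exist a finite set $K\subset Y$ and a bijection $\beta:Y\times A\to Y$ such that $\beta(1,0)=1$ and $\beta(y,a)\in Ky$ for all $y\in Y$ and $a\in A$.
\end{lemma}

\begin{proof}
Let $L=\langle f_1,f_2\rangle$, and identify $A$ with $\{0,\dots,d-1\}$. For a reduced word $w\in L$, let $c(w)=f_2$ if $w$ begins with $f_1^{\pm1}$, and $c(w)=f_1$ otherwise. The map
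\[
L\times A\longrightarrow L,\qquad (w,a)\longmapsto c(w)^{a+1}w
\]
is injective, since $a$ and $w$ are recovered by splitting off the first syllable. The map $w\mapsto(w,0)$ is an injection in the other direction. The Schr\"oder--Bernstein construction gives a bijection $\beta_0:L\times A\to L$ which agrees at each point with the first injection or with the inverse of the second. So the elements $\beta_0(w,a)w^{-1}$ form a finite set.

Choose representatives $y_j$ for the cosets $Ly$ in $Y$, and send $(wy_j,a)$ to $\beta_0(w,a)y_j$. This is a bijection $Y\times A\to Y$ with the same finiteness property. Finally, exchange two of its values, if necessary, so that $(1,0)$ goes to $1$.
\end{proof}

\section{The estimate of the distance}

A \emph{piece} is an injective map $p:D\to C$ which is locally a prefix replacement. Let $\cP$ be the set of pieces. If $y\in Y$ and $p\in\cP$, then the composition $yp$ is a piece with the same image as $p$. This defines a free left action of $Y$ on $\cP$. The \emph{standard pieces} are
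\[
z_k:x\longmapsto0^kx,\qquad k\ge0 .
\]

For a point $b=b_0b_1\ldots$ of $C$ and $k\ge0$, define the piece
\[
e_{b,k}:ax\longmapsto b_0\ldots b_{k-1}(b_k+a)x,\qquad a\in A\setminus\{0\},\quad x\in C .
\]
Its image is the set of words which differ from $b$ for the first time in position $k$. As $k$ varies, these images partition $C\setminus\{b\}$.

Given $g\in V$, put $b=\xi g$ and $p_k=e_{b,k}\,g^{-1}$. The \emph{code} of $g$ is the sequence
\[
(p_0,b_0),\ (p_1,b_1),\ (p_2,b_2),\ \ldots
\]
of elements of $\cP\times A$. It will serve as a normal form.

\begin{lemma}\label{code}
A sequence $(p_k,b_k)_{k\ge0}$ in $\cP\times A$ is the code of an element of $V$ if and only if
\begin{enumerate}
\item the images of the $p_k$ partition $C\setminus\{\xi\}$, and
\item there is $m\in\Z$ such that $(p_k,b_k)=(z_{k+m},0)$ for all large $k$.
\end{enumerate}
The element is then unique, and it belongs to $S$ if and only if every $b_k$ is $0$.
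\end{lemma}

\begin{proof}
The code of $g$ satisfies (1) because $g^{-1}$ maps $C\setminus\{b\}$ bijectively onto $C\setminus\{\xi\}$. Near $b$, the map $g^{-1}$ is a prefix replacement
\[
b_0\ldots b_{n-1}x\longmapsto0^{n+m}x .
\]
As it sends $b$ to $\xi$, we have $b_k=0$ for $k\ge n$, and then $p_k=z_{k+m}$ for $k\ge n$. This is (2).

Conversely, suppose that (1) holds and that (2) holds for $k\ge n$. Let $b=b_0b_1\ldots$, and define $h:C\to C$ by $bh=\xi$ and $e_{b,k}h=p_k$ for all $k$. By (1) this is a bijection, and it is locally a prefix replacement away from $b$. By (2) it agrees with the replacement displayed above on the cone $b_0\ldots b_{n-1}C$. Hence $h\in V$, and $h^{-1}$ is the only element with the given code. The last assertion follows from $b=\xi g$.
\end{proof}

Write $[r]=\{0,\dots,r-1\}$. Let $g$ and $g'$ have codes $(p_k,b_k)$ and $(p'_k,b'_k)$, and suppose that for some $r,r'\ge1$ the tails agree:
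\begin{equation}\tag{$*$}\label{tails}
(p_{r+k},b_{r+k})=(p'_{r'+k},b'_{r'+k})\qquad\text{for all }k\ge0 .
\end{equation}
By Lemma \ref{code}, the images of $p_0,\dots,p_{r-1}$ and those of $p'_0,\dots,p'_{r'-1}$ are two partitions of the same set. So there is a bijection
\[
\tau:D\times[r]\longrightarrow D\times[r'],\qquad
(x,i)\tau=(x',i')\iff xp_i=x'p'_{i'} .
\]
We call $\tau$ a \emph{transition} for the pair $(g,g')$. The numbers $r$ and $r'$ are determined by $\tau$. Transitions control the word metric in the following sense.

\begin{proposition}\label{estimate}
A set of pairs of elements of $V$ is bounded if and only if there is a finite set of maps containing a transition for each of the pairs.
\end{proposition}

\begin{proof}
If $u$ is the prefix of length $r$ of a point $b$, let
\[
E_u:D\times[r]\longrightarrow C\setminus uC,\qquad (x,i)\longmapsto xe_{b,i} .
\]
This is a bijection which depends only on $u$. For a pair $(g,g')$ put $v=g^{-1}g'$, $b=\xi g$ and $b'=\xi g'$. Then $b'=bv$ and $g^{-1}=vg'^{-1}$.

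Suppose that $v$ ranges over a finite set, and fix a table for each of its values. Let $ux\mapsto u'x$ be the entry of the table of $v$ whose domain contains $b$, and let $r$ and $r'$ be the lengths of $u$ and $u'$. For every $k\ge0$ we have $b_{r+k}=b'_{r'+k}$ and $e_{b,r+k}\,v=e_{b',r'+k}$. Therefore
\[
p_{r+k}=e_{b,r+k}\,vg'^{-1}=p'_{r'+k},
\]
and \eqref{tails} holds. The corresponding transition is
\[
\tau=E_u\,v\,E_{u'}^{-1} .
\]
It depends only on $v$ and on an entry of its table, so it has finitely many possible values.

Conversely, let $\tau:D\times[r]\to D\times[r']$ be a transition for $(g,g')$. Let $u$ and $u'$ be the prefixes of $b$ and $b'$ of lengths $r$ and $r'$. By \eqref{tails},
\[
e_{b,r+k}\,v=p_{r+k}\,g'=p'_{r'+k}\,g'=e_{b',r'+k}
\]
for all $k\ge0$. Since $b$ and $b'$ continue in the same way after $u$ and $u'$, and $bv=b'$, this says that $v$ is $ux\mapsto u'x$ on $uC$. On $C\setminus uC$, the definition of $\tau$ gives $v=E_u^{-1}\tau E_{u'}$. Thus $v$ is determined by $\tau$, $u$ and $u'$, and each $\tau$ allows at most $d^{r+r'}$ values of $v$.
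\end{proof}

\section{The quasi-isometry}

In Proposition \ref{estimate} the digits $b_k$ matter only through the agreement of the tails. This allows us to merge each digit with its piece.

Choose a base piece $q$ in each orbit of $Y$ on $\cP$. The standard pieces have different images, so they lie in different orbits, and we choose all of them as base pieces. With $\beta$ and $K$ as in Lemma \ref{double}, define
\[
B:\cP\times A\longrightarrow\cP,\qquad B(yq,a)=\beta(y,a)\,q .
\]
As the action is free, $B$ is a well defined bijection. It satisfies
\begin{equation}\tag{$**$}\label{B}
B(p,a)\in Kp\qquad\text{and}\qquad B(z_k,0)=z_k
\end{equation}
for all $p$, $a$ and $k$. In particular $B(p,a)$ has the same image as $p$.

\begin{theorem}\label{main}
The map
\[
\Phi:V\longrightarrow S
\]
which sends the element with code $(p_k,b_k)_{k\ge0}$ to the element with code $\bigl(B(p_k,b_k),0\bigr)_{k\ge0}$ is a bi-Lipschitz bijection for the word metrics of $V$ and $S$.
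\end{theorem}

\begin{proof}
Consider any sequence $(p_k,b_k)$ in $\cP\times A$, and the sequence $(B(p_k,b_k),0)$. Their pieces have the same images, so one satisfies condition (1) of Lemma \ref{code} if and only if the other does. The same is true of condition (2), because $B(p,a)=z_j$ if and only if $(p,a)=(z_j,0)$. Since $B$ is a bijection, Lemma \ref{code} shows that $\Phi$ is well defined and bijective.

Now let $g,g'\in V$ have codes $(p_k,b_k)$ and $(p'_k,b'_k)$. As $B$ is injective, condition \eqref{tails} holds for $(g,g')$ if and only if it holds for $(\Phi(g),\Phi(g'))$, with the same $r$ and $r'$. Assume that it does, and let $\tau$ and $\tilde\tau$ be the respective transitions. By \eqref{B} we can write
\[
B(p_i,b_i)=\kappa_ip_i,\qquad B(p'_i,b'_i)=\kappa'_ip'_i,\qquad \kappa_i,\kappa'_i\in K .
\]
Let $\kappa$ be the permutation $(x,i)\mapsto(x\kappa_i,i)$ of $D\times[r]$, and define $\kappa'$ on $D\times[r']$ in the same way. Then
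\[
(x,i)\tilde\tau=(x',i')\iff x\kappa_ip_i=x'\kappa'_{i'}p'_{i'}
\iff(x,i)\kappa\tau=(x',i')\kappa' .
\]
Hence
\[
\tilde\tau=\kappa\,\tau\,\kappa'^{-1}\qquad\text{and}\qquad
\tau=\kappa^{-1}\tilde\tau\,\kappa' .
\]
So each of the two transitions determines the other up to $|K|^{r+r'}$ possibilities. By Proposition \ref{estimate}, a set of pairs in $V$ is bounded if and only if its image under $\Phi$ is bounded.

Apply this to the set of pairs of adjacent vertices in a Cayley graph of $V$. The elements $\Phi(g)^{-1}\Phi(g')$ form a finite subset of $S$, so their lengths in $S$ are at most some constant $M$. Following a geodesic edge by edge, we obtain
\[
d_S(\Phi(g),\Phi(g'))\le M\,d_V(g,g')\qquad\text{for all }g,g'\in V .
\]
The same argument, applied to adjacent vertices in a Cayley graph of $S$, shows that $\Phi^{-1}$ is Lipschitz.
\end{proof}

For $d=2$ we have $Y\cong V$, which gives the following.

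\begin{corollary}
Thompson's simple group $V$ is bi-Lipschitz equivalent to an ascending HNN extension of itself.
\end{corollary}

The choice of the point $\xi$ is not essential.

\begin{corollary}
Every finitely generated stabilizer of a point of $C$ in $V_d$ is quasi-isometric to $V_d$. These are exactly the stabilizers of the eventually periodic points.
\end{corollary}

\begin{proof}
A prefix replacement other than the identity can fix only an eventually periodic point. So if $\eta$ is not eventually periodic, every element fixing $\eta$ is trivial near $\eta$. Finitely many such elements are trivial on a common neighborhood of $\eta$, and the whole stabilizer is not. Hence the stabilizer is not finitely generated.

If $\eta$ is eventually periodic, we may move it within its orbit and assume that $\eta=uuu\ldots$, where $u$ has length $n$ and is not a proper power. Choose a permutation $\pi$ of $A^n$ taking $u$ to $0^n$. Define a homeomorphism $h$ of $C$ by $\eta h=\xi$ and
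\[
(u^kwx)h=0^{nk}(w\pi)x,\qquad k\ge0,\quad w\in A^n\setminus\{u\},\quad x\in C .
\]
It is locally a prefix replacement away from $\eta$, and $(u^kx)h=0^{nk}(xh)$ for all $x$.

Since $u$ is not a proper power, an element of $V$ fixing $\eta$ has the form $u^kx\mapsto u^lx$ near $\eta$. The map $h$ conjugates this replacement to $0^{nk}x\mapsto0^{nl}x$, and the replacements of the latter form give exactly the germs at $\xi$ of the elements of $\chi^{-1}(n\Z)$. Therefore $h$ conjugates the stabilizer of $\eta$ onto $\chi^{-1}(n\Z)$. This subgroup has finite index in $S$, and Theorem \ref{main} applies.
\end{proof}

The proof uses that, by Lemma \ref{code}, the digits of a code can be changed independently of its pieces. For an element of $T$, the digit $b_k$ records on which side of the marked point the $k$-th piece lies, so it cannot be changed alone. For this reason the method leaves open whether $T$ and $F$ are quasi-isometric.

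\end{document}
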